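# The Price of EF1 Is √n/2 + O(1)

Claude

*Autonomous unpublished manuscript*

## Abstract

The price of EF1 is the worst-case ratio between the optimal utilitarian welfare and the best welfare of an allocation that is envy-free up to one good. For $n$ agents with normalized valuations it is known to be $\Theta(\sqrt n)$, but the known upper and lower bounds differ by a factor of more than ten. We determine it up to an additive $\frac12+\frac1{\sqrt n}$: for every $n\ge2$ it lies between
$$\frac{\sqrt n}{2}+\frac12-\frac1{2\sqrt n}\qquad\text{and}\qquad\frac{\sqrt n}{2}+1+\frac1{2\sqrt n}.$$
The lower bound uses additive valuations. The upper bound holds for all monotone subadditive valuations. It also holds for the stronger notion EFX if goods may be left unallocated, and in that setting we show that it is tight up to an additive $o(1)$. Finally, we show that the price of round-robin with $m\ge n$ goods is $\Theta(\min\{n,\sqrt{n\log(2m/n)}\})$.

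## 1. Introduction

### 1.1 Definitions

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a finite set $M$ of indivisible goods. Agent $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Unless stated otherwise, valuations are *normalized*, meaning $v_i(M)=1$. A valuation is *additive* if $v_i(S)=\sum_{g\in S}v_i(g)$ for all $S$. It is *subadditive* if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$.

An *allocation* $A=(A_1,\dots,A_n)$ is a list of pairwise disjoint, possibly empty, subsets of $M$. Its *pool* is the set of unallocated goods, and it is *complete* if the pool is empty. Its welfare is $\mathrm{SW}(A)=\sum_i v_i(A_i)$. We write $\mathrm{OPT}$ for the maximum welfare of any allocation. An allocation is

- **EF1** if for all $i,j$ with $A_j\neq\emptyset$, *some* $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$;
- **EFX** if for all $i,j$, *every* $g\in A_j$ satisfies this inequality.

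The *price* of a property is the supremum, over instances, of $\mathrm{OPT}$ divided by the largest welfare of an allocation with that property. We write $\rho^{\rm add}_{\rm EF1}(n)$, $\rho^{\rm sub}_{\rm EF1}(n)$, $\rho^{\rm add}_{\rm EFX}(n)$ and $\rho^{\rm sub}_{\rm EFX}(n)$ for the prices with $n$ additive or subadditive agents. The first of these four numbers is the smallest and the last is the largest.

Allowing incomplete allocations is the usual convention for the price of EFX [5, 12]. For EF1 it makes no difference, by envy-cycle elimination:

**Fact (Lipton et al. [13]).** For monotone valuations and any EF1 allocation $A$, there is a complete EF1 allocation $A'$ with $v_i(A'_i)\ge v_i(A_i)$ for all $i$.

### 1.2 Previous results

The price of fairness was introduced by Bertsimas, Farias and Trichakis [4] and by Caragiannis et al. [6].

Bei, Lu, Manurangsi and Suksompong [3] proved
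$$\lfloor\sqrt n\rfloor/2\le\rho^{\rm add}_{\rm EF1}(n)\le n.$$
For square $n$, their lower-bound instance gives $n/(2\sqrt n-1)=\sqrt n/2+1/4+o(1)$. They also showed that with $m$ goods the price of round-robin, and hence of EF1, is $O(\sqrt n\log(mn))$.

Barman, Bhaskar and Shah [1] settled the order of growth by proving $\rho^{\rm sub}_{\rm EF1}(n)=O(\sqrt n)$. Their polynomial-time algorithm guarantees welfare at least $\mathrm{OPT}/(12\sqrt n)-1/6$. When it is started from an optimal allocation, their analysis gives $\mathrm{OPT}\le\sqrt n+6\sqrt n\,\mathrm{SW}$. EF1 welfare $1/2$ is always attainable for subadditive valuations [1], and welfare $1$ for additive ones [3]. So their analysis yields the upper bounds $8\sqrt n$ and $7\sqrt n$, respectively. We know of no better constants in the literature.

Bu et al. [5] proved $\rho^{\rm add}_{\rm EFX}(n)=\Theta(\sqrt n)$. For two agents, $\rho^{\rm add}_{\rm EF1}(2)=8/7$ [3, 12] and $\rho^{\rm add}_{\rm EFX}(2)=3/2$ [3]. Kyropoulou and Voudouris [11] give bounds for two and three agents with ternary valuations.

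### 1.3 New results

**Theorem 1 (upper bound).** Every instance with $n$ normalized subadditive valuations has an EFX allocation $B$, whose pool no agent envies, such that
$$\mathrm{OPT}\le\Big(\frac{\sqrt n}2+1+\frac1{2\sqrt n}\Big)\,\mathrm{SW}(B).$$
Consequently, some complete EF1 allocation satisfies the same inequality.

**Theorem 2 (lower bound).** For every $n\ge2$,
$$\rho^{\rm add}_{\rm EF1}(n)\ge\frac{\sqrt n}2+\frac12-\frac1{2\sqrt n}.$$
If $n$ is a perfect square, then $\rho^{\rm add}_{\rm EF1}(n)\ge(\sqrt n+1)/2$.

Thus all four prices equal $\sqrt n/2+O(1)$, and they lie in a common interval of length $\frac12+\frac1{\sqrt n}$. For the largest of them we also determine the constant term.

**Theorem 3 (Theorem 1 is tight up to $o(1)$).** We have $\rho^{\rm sub}_{\rm EFX}(n)=\frac{\sqrt n}{2}+1+O(n^{-1/4})$.

Our last result replaces the $O(\sqrt n\log(mn))$ bound of [3] by a tight one.

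**Theorem 4 (round-robin).** Let $m\ge n\ge 2$. For $n$ additive agents and at most $m$ goods, the price of round-robin is
$$\Theta\Big(\min\big\{n,\sqrt{n\log(2m/n)}\big\}\Big),$$
with absolute implied constants. In particular, it is at most $1+\sqrt{n(2+\ln(m/n))}$.

### 1.4 Method

The proof in [1] takes the better of two allocations. One has constant welfare, and the other is good when $\mathrm{OPT}$ is large. To reach the constant $1/2$ we make the two guarantees *add*. We find a single allocation of welfare roughly $1+\mathrm{OPT}^2/n$, which is at least $2\,\mathrm{OPT}/\sqrt n$.

The tool is an EFX allocation that carries dual variables for the assignment problem on its own bundles. We combine three known ideas:

- minimal envied subsets of the pool, from Chaudhury et al. [8];
- the dual variables and augmenting paths of the assignment problem [10, 14], which appear in fair division as envy-freeability [9];
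- cutting fair bundles out of an optimal reference allocation, as in [1, 2].

The new step, Lemma 5, shows that these can be maintained together while the agents' dual variables never decrease.

## 2. Certified allocations

This section uses neither normalization nor subadditivity.

**Definition.** A *certified allocation* is a triple $(A,t,q)$, where $A$ is an allocation and $t,q\in\mathbb R^n_{\ge0}$, such that

- **(C1)** $v_i(A_j)\le t_i+q_j$ for all $i,j$, with equality when $i=j$;
- **(C2)** $v_i(A_j\setminus\{g\})\le t_i$ for all $i,j$ and all $g\in A_j$.

We call $t_i$ the *level* of agent $i$ and $q_j$ the *premium* of bundle $A_j$. By (C1),
$$t_i\le v_i(A_i)\quad\text{for all } i,\qquad\mathrm{SW}(A)=\sum_i t_i+\sum_j q_j.\tag{1}$$
Hence, by (C2), every certified allocation is EFX. The empty allocation with $t=q=0$ is certified.

**Lemma 5.** Let $\mathcal F\subseteq2^M$ be closed under taking subsets. Let $(A^\circ,t^\circ,q^\circ)$ be a certified allocation with all bundles in $\mathcal F$. Then there is a certified allocation $(A,t,q)$ with all bundles in $\mathcal F$ such that

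1. $t\ge t^\circ$ coordinatewise and $\mathrm{SW}(A)\ge\mathrm{SW}(A^\circ)$;
2. $v_i(S)\le t_i$ for every agent $i$ and every $S\in\mathcal F$ contained in the pool of $A$.

*Proof.* Consider all certified allocations $(A,t,q)$ with bundles in $\mathcal F$ and $t\ge t^\circ$. Choose one that maximizes $\mathrm{SW}(A)$ and, subject to that, maximizes $\sum_i t_i$. The maximum exists because there are finitely many allocations, and for each of them the admissible pairs $(t,q)$ form a compact set. The given triple is a candidate, so property 1 holds.

Suppose property 2 fails. Among the sets of $\mathcal F$ that lie in the pool, let $A_0$ be an inclusion-minimal one with $v_i(A_0)>t_i$ for some $i$. Since $\mathcal F$ is closed under subsets, minimality gives
$$v_i(A_0\setminus\{g\})\le t_i\qquad\text{for all }i\in[n],\ g\in A_0.\tag{2}$$
Put $q_0=\max_i\,(v_i(A_0)-t_i)>0$. Then $v_i(A_j)\le t_i+q_j$ for all $i\in[n]$ and $j\in\{0,1,\dots,n\}$.

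Form a digraph on $\{0,1,\dots,n\}$ with an arc $j\to i$ whenever $i\in[n]$, $i\ne j$ and $v_i(A_j)=t_i+q_j$. Let $R\subseteq[n]$ be the set of agents reachable from $0$. It is nonempty by the definition of $q_0$.

*Case 1: some $j\in R$ has $q_j=0$.* Take a simple path $0=j_0\to j_1\to\dots\to j_\ell=j$. For $h=1,\dots,\ell$, give agent $j_h$ the bundle $A_{j_{h-1}}$, and return $A_j$ to the pool. Every bundle keeps its premium and every agent keeps her level.

The inequalities in (C1) still hold, and the required equalities hold by the definition of the arcs. Condition (C2) holds for the new bundle by (2). So the new triple is a candidate. By (1), its welfare is larger by $q_0-q_j=q_0>0$, a contradiction.

*Case 2: $q_j>0$ for all $j\in R$.* For each $i\in R$, raise $t_i$ by $\varepsilon$ and lower $q_i$ by $\varepsilon$. This preserves (C2) and the equalities in (C1).

A sum $t_i+q_j$ decreases only if $j\in R$ and $i\notin R$. In that case there is no arc $j\to i$, so the corresponding inequality in (C1) was strict. For small $\varepsilon>0$ we therefore obtain a candidate with the same welfare and larger $\sum_i t_i$, again a contradiction. ∎

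## 3. The upper bound

Write $y^+=\max\{y,0\}$. We need one numerical inequality.

**Lemma 6.** Let $0<\sigma<1$ and $\beta=\dfrac1{2\sqrt{\sigma(1-\sigma)}}$. For all $x\ge0$ and $t\in[0,1]$,
$$\min\{xt,\,1-t\}\le\beta\,\big(\sigma x+(t-\sigma)^+\big).$$

*Proof.* Note that $\beta\ge1$. If $t\le\sigma$, the left side is at most $\sigma x$. If $t=1$, it is $0$.

So let $\sigma<t<1$, and put $y=\min\{xt,1-t\}$. Then $x\ge y/t$ and $1\ge y/(1-t)$. Therefore
$$\sigma x+(t-\sigma)\ \ge\ y\Big(\frac\sigma t+\frac{t-\sigma}{1-t}\Big)=y\Big(\sigma\,\frac{1-t}t+(1-\sigma)\,\frac t{1-t}\Big)\ \ge\ 2y\sqrt{\sigma(1-\sigma)},$$
where the last step is the AM–GM inequality. ∎

**Proof of Theorem 1.** Fix an optimal allocation $(O_1,\dots,O_n)$. Set $\sigma=\frac1{n+1}$, so that $\beta=\frac{n+1}{2\sqrt n}$ in Lemma 6. We apply Lemma 5 twice.

*Step 1: bundles inside the optimal bundles.* Let $\mathcal F$ consist of all sets contained in some $O_k$. Apply Lemma 5 to the empty allocation, and call the result $(A,t,q)$. By (1), each $t_k$ lies in $[0,1]$.

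Let $x_k$ be the number of nonempty bundles of $A$ contained in $O_k$, and let $Q_k$ be the sum of their premiums. Then
$$\sum_k x_k\le n,\qquad\sum_kQ_k\le\sum_jq_j.$$

The set $O_k$ is the union of these $x_k$ bundles and its unallocated part. That part belongs to $\mathcal F$ and lies in the pool, so agent $k$ values it at most $t_k$. Subadditivity and (C1) give
$$v_k(O_k)\le(x_k+1)t_k+Q_k.$$
Since also $v_k(O_k)\le1$, we have
$$v_k(O_k)\le t_k+Q_k+\min\{x_kt_k,\,1-t_k\}.$$
Summing over $k$, and using (1) and Lemma 6, we obtain
$$\mathrm{OPT}\ \le\ \mathrm{SW}(A)+\beta\Big(\sigma n+\sum_k(t_k-\sigma)^+\Big)\ =\ \mathrm{SW}(A)+\beta\sum_k\max\{t_k,\sigma\}.\tag{3}$$

*Step 2: arbitrary bundles.* Apply Lemma 5 to $(A,t,q)$ with $\mathcal F=2^M$. Call the result $(B,t',q')$ and let $P$ be its pool. Then $t'\ge t$ and $\mathrm{SW}(B)\ge\mathrm{SW}(A)$. The allocation $B$ is EFX. No agent envies the pool, since $v_i(P)\le t'_i\le v_i(B_i)$ for all $i$.

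Let $i$ be an agent of minimum level, and put $\tau=t'_i$. By subadditivity and (C1),
$$1=v_i(M)\le v_i(P)+\sum_jv_i(B_j)\le(n+1)\tau+\sum_jq'_j.$$
Since $1=(n+1)\sigma$ and premiums are nonnegative,
$$\sum_jq'_j\ \ge\ (n+1)(\sigma-\tau)^+\ \ge\ \sum_k(\sigma-t'_k)^+.$$
By (1), it follows that
$$\mathrm{SW}(B)\ \ge\ \sum_k\max\{t'_k,\sigma\}\ \ge\ \sum_k\max\{t_k,\sigma\}.\tag{4}$$

Combining (3), (4) and $\mathrm{SW}(A)\le\mathrm{SW}(B)$ gives
$$\mathrm{OPT}\le(1+\beta)\,\mathrm{SW}(B)=\Big(\frac{\sqrt n}2+1+\frac1{2\sqrt n}\Big)\mathrm{SW}(B).$$
The statement about complete EF1 allocations follows from the Fact in Section 1.1. ∎

**Remark (unnormalized valuations).** Without normalization, Lemma 5 with $\mathcal F=2^M$ still gives a certified allocation with $v_i(M)\le(n+1)t_i+\sum_jq_j$ for every subadditive agent $i$. Summing over $i$ gives
$$\mathrm{OPT}\le\sum_iv_i(M)\le(n+1)\,\mathrm{SW}.$$
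So the unnormalized prices of EF1 and EFX are at most $n+1$ for subadditive valuations. The earlier bounds were $2n$ for subadditive EF1 [1] and $2n+1$ for additive EFX [5]. A lower bound of $n$ holds already for additive EF1 [5].

## 4. The lower bound for additive valuations

We modify the instances of [3, 6], which have a few *specialists* with disjoint interests and many *generalists*. There are two changes. We put almost all of the generalists' value on one extra good, which raises the constant term. We also use two kinds of small goods, which avoids a rounding loss when $n$ is not a square.

**Proof of Theorem 2.** For $n=2$ the claimed bound is below $1$, so let $n\ge3$. Put $s=\sqrt n$ and let $k\ge2$ be the integer nearest to $s$. Thus $k^2-k+1\le n\le k^2+k$.

Put $r=k-1$ and $N=n-1$. Write $N=rd+b$ with $0\le b<r$, and put $a=r-b$. Then $d\ge k$, so $d(d+1)\ge n$.

*The instance.* There are one *big* good and $N$ *small* goods. The small goods form $r$ groups:

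- $a$ groups consist of $d$ *heavy* goods, each of weight $1$;
- $b$ groups consist of $d+1$ *light* goods, each of weight $1/2$.

Each group has one specialist, who spreads her value $1$ uniformly over that group. The other $n-r$ agents are generalists with a common additive valuation. They value the big good at $1-\varepsilon$ and spread the remaining $\varepsilon$ over the small goods in proportion to weight.

Giving each group to its specialist and the big good to a generalist shows that $\mathrm{OPT}\ge k-\varepsilon$.

*Welfare of EF1 allocations.* Fix an EF1 allocation. The generalists have identical additive valuations, so their total utility is at most $1$.

Let $x$ and $y$ be the numbers of heavy and light goods, respectively, that are held by the specialist of their own group. At least $N-r$ generalists do not hold the big good; call them *ordinary*. We show that $x+y\le r$ and $x\le a$.

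If $x+y>r$, some specialist holds two small goods. By EF1, every ordinary generalist then holds a small good. This requires more than $r+(N-r)=N$ small goods, which is impossible.

If $x>a$, some specialist holds two heavy goods. By EF1, every ordinary generalist then holds small goods of total weight at least $1$. The total weight of all small goods is $N-b(d+1)/2\le N-b$. Hence $x\le(N-b)-(N-r)=a$, a contradiction.

The total utility of the specialists is therefore
$$\frac xd+\frac y{d+1}=\frac{x+y}{d+1}+\frac x{d(d+1)}\ \le\ T:=\frac{rd+a}{d(d+1)}.$$
Letting $\varepsilon\to0$ gives $\rho^{\rm add}_{\rm EF1}(n)\ge k/(1+T)$.

*Evaluating the bound.* Put $f=b/r$. Then $N=r(d+f)$ and $rd+a=r(d+1-f)$, so
$$T=\frac{r^2}N\Big(1+\frac{f(1-f)}{d(d+1)}\Big)\le\frac{r^2}N\Big(1+\frac1{4n}\Big).$$
Moreover,
$$1+\frac{r^2}N=\frac{s^2+k^2-2k}{s^2-1}=\frac{2k}{s+1}\Big(1+\frac{(s-k)^2}{2k(s-1)}\Big).$$

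If $n$ is a square, then $s=k$ and $f=0$, so $k/(1+T)=(s+1)/2$.

In general $|s-k|\le\frac12$, and hence
$$\frac k{1+T}\ \ge\ \frac{s+1}2\Big(1-\frac1{8k(s-1)}-\frac1{4s^2}\Big)=\frac{s+1}2-\frac1s\Big(\frac1{16}\cdot\frac sk\cdot\frac{s+1}{s-1}+\frac18\cdot\frac{s+1}s\Big).$$
For $n\ge3$ we have $\frac sk\le\frac54$, $\frac{s+1}{s-1}<\frac{15}4$ and $\frac{s+1}s<\frac85$. The last bracket is therefore less than $\frac{75}{256}+\frac15<\frac12$. ∎

## 5. The constant term for EFX

**Proof of Theorem 3.** The upper bound is Theorem 1. For the lower bound, let $n$ be large and put
$$s=\sqrt n,\qquad r=\lfloor s\rfloor,\qquad z=\lceil\sqrt s\,\rceil,\qquad\eta=9/z,\qquad N=n-z.$$

*The instance.* A set $C$ of $N$ *common* goods is partitioned into groups $C_1,\dots,C_r$, whose sizes $d_k$ differ by at most one. Thus $d_k=s+O(1)$.

The goods of $C_1\cup C_2\cup C_3$ are *light* and have weight $1$. The other common goods are *heavy* and have weight $1+1/n$. Writing $w$ for total weight, we have $N\le w(C)\le N+1$. In addition, each agent $i$ has a *private* good $p_i$.

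Agents $k\le r$ are specialists, with
$$v_k(S)=\frac{|S\cap C_k|+(1-\eta)\,\mathbf 1[p_k\in S]}{D_k},\qquad D_k=d_k+1-\eta.$$
Agents $j>r$ are generalists, with
$$v_j(S)=\frac{\max\{\,w(S\cap C),\ (1-1/n)\,\mathbf 1[p_j\in S]\,\}}{w(C)}.$$
All valuations are normalized. Each is additive or a maximum of two additive functions, so each is subadditive.

Giving $C_k\cup\{p_k\}$ to specialist $k$ and $p_j$ to generalist $j$ shows that
$$\mathrm{OPT}\ge r+1-O(1/s).\tag{5}$$

*Welfare of EFX allocations.* Put $\Gamma=\sum_{k\le r}1/D_k$. We claim that every EFX allocation $A$ satisfies
$$\mathrm{SW}(A)\le\Gamma+1-\frac1s+O(s^{-3/2}).\tag{6}$$

*Case 1: some generalist holds no common good.* She strictly prefers any single common good to her bundle. By EFX, every bundle that contains a common good is a singleton.

So specialist $k$ has utility at most $1/D_k$. The generalists have total utility at most
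$$\frac{(n-r)(1+1/n)}{n-z}=1-\frac1s+O(s^{-3/2}).$$
This gives (6).

*Case 2: every generalist holds a common good.* Then $v_j(A_j)=w(A_j\cap C)/w(C)$ for each generalist $j$, so the generalists have total utility at most $1$. The specialists hold at most $N-(n-r)=r-z$ common goods, so at least $z$ specialists hold none.

Count each heavy good as $1$ and each light good as $1/2$. The total count is
$$N-\tfrac12(d_1+d_2+d_3)=n-\tfrac32s+o(s)<n-r.$$
Hence some generalist has count below $1$, which means that her only common good is a light one. Her utility is $1/w(C)$. By EFX for this agent, every bundle containing a heavy good is a singleton, and no bundle contains three common goods. It follows that specialist $k$ has utility

- at most $1/D_k$ if $k>3$;
- at most $3/D_k$ if $k\le3$;
- at most $(1-\eta)/D_k$ if she holds no common good.

Since $1/D_k=1/s+O(s^{-2})$ uniformly in $k$, the specialists have total utility at most
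$$\Gamma+\frac{6-z\eta}s+O(s^{-2})=\Gamma-\frac3s+O(s^{-2}).$$
This gives (6) again.

*Evaluating the bound.* Let $D$ be the mean of the $D_k$. Then $rD=N+r(1-\eta)=n+s+O(s^{1/2})$ and $|D_k-D|\le1$. When we expand each $1/D_k$ around $D$, the linear terms sum to zero. So
$$\Gamma=\frac rD+O(s^{-2})=\frac{r^2}n-\frac1s+O(s^{-3/2}).$$
Also $1+r^2/n=2r/s+O(s^{-2})$. Thus (6) becomes
$$\mathrm{SW}(A)\le\frac2s\big(r-1+O(s^{-1/2})\big).$$
Together with (5), this yields
$$\rho^{\rm sub}_{\rm EFX}(n)\ \ge\ \frac s2\cdot\frac{r+1-O(1/s)}{r-1+O(s^{-1/2})}\ \ge\ \frac s2+1-O(s^{-1/2}).\qquad∎$$

## 6. Round-robin

In this section valuations are additive. Each agent ranks the goods by value, breaking ties in an arbitrary fixed way. Given an ordering of the agents, *round-robin* lets them take turns cyclically, each picking her favourite remaining good. The price of round-robin compares $\mathrm{OPT}$ with the welfare $W^*$ of the best ordering.

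Bei et al. [3] proved that $W^*\ge1$ in every instance. Since $\mathrm{OPT}\le n$, the price is at most $n$.

**Proof of Theorem 4.**

*Upper bound.* We choose the ordering greedily during the first round. The next agent is one who, among those yet to pick, has the highest value for a remaining good. Celine and Suksompong [7] study this greedy first round for envy-cycle elimination.

Let $u_i$ be the final utility of agent $i$, and let $W=\sum_iu_i$. Define two additive functions $h$ and $e$ on the goods:

- if $g$ is picked in round $1$ by agent $j$, put $h(g)=1$ and $e(g)=v_j(g)$;
- if $g$ is picked in round $\ell\ge2$, put $h(g)=1/(\ell-1)$ and $e(g)=0$.

Then $e(M)\le W$. There are at most $\lceil m/n\rceil$ rounds, so $h(M)\le K:=n(2+\ln(m/n))$.

We claim that for all $i$ and $g$,
$$v_i(g)\le u_i\,h(g)+e(g).\tag{7}$$
Suppose $g$ is picked in round $\ell\ge2$. Then it was available at each of the first $\ell-1$ picks of agent $i$, so $u_i\ge(\ell-1)v_i(g)$.

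Suppose instead that $g$ is picked in round $1$. If $i$ picked earlier, then $v_i(g)\le u_i$. Otherwise, the greedy rule gives $v_i(g)\le e(g)$. This proves (7).

Let $(O_1,\dots,O_n)$ be optimal. By (7) and normalization,
$$v_i(O_i)\le e(O_i)+\min\{1,u_ih(O_i)\}\le e(O_i)+\sqrt{u_ih(O_i)}.$$
Summing and applying Cauchy–Schwarz gives $\mathrm{OPT}\le W+\sqrt{KW}$. Since $W^*\ge\max\{W,1\}$, we conclude that $\mathrm{OPT}\le(1+\sqrt K)\,W^*$.

*Lower bound.* The price is always at least $1$, so we may assume $n\ge4$. Put
$$L=\min\big\{\lfloor\log_2(1+m/n)\rfloor,\ \lfloor n/4\rfloor\big\}\ge1,\qquad k=\big\lfloor\sqrt{n/L}\big\rfloor.$$
Then $\frac12\sqrt{nL}\le kL\le n/2$.

For $\ell=0,\dots,L-1$, create a *layer* of $2^\ell n$ goods. This uses $(2^L-1)n\le m$ goods in total. Split layer $\ell$ into $k$ groups, each of size at least $\lfloor 2^\ell n/k\rfloor\ge2^{\ell-1}n/k$.

Each group has one specialist, who spreads her value uniformly over it. Hence $\mathrm{OPT}\ge kL$. The remaining agents, at least $n/2$ of them, are generalists. They share a valuation under which every good of a lower layer is strictly better than every good of a higher layer.

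Fix any ordering. The generalists have total utility at most $1$. Layers $0,\dots,\ell$ contain fewer than $2^{\ell+1}n$ goods, and the generalists pick from these layers for as long as they can. So these layers are exhausted within $2^{\ell+2}$ rounds. A specialist of layer $\ell$ therefore has utility at most
$$2^{\ell+2}\cdot\frac k{2^{\ell-1}n}=\frac{8k}n.$$
Thus $W^*\le1+8k^2L/n\le9$, and the price is at least $\sqrt{nL}/18$. Since $L=\Theta(\min\{n,\log(2m/n)\})$, this matches the upper bound. ∎

In particular, round-robin with its best ordering can lose a factor $\Omega(n)$ only when $m=2^{\Omega(n)}$. The bound in [3] implied only $m=2^{\Omega(\sqrt n)}$.

## 7. What remains open

We have not determined the constant term for EF1, or for EFX with additive valuations. In each case the price minus $\sqrt n/2$ lies between $\frac12-o(1)$ and $1+o(1)$. We conjecture that $\rho^{\rm add}_{\rm EF1}(n)\le(\sqrt n+1)/2$, which by Theorem 2 would be exact for every perfect square.

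Theorem 1 is an existence result. We do not know whether its guarantee can be achieved in polynomial time, as the weaker guarantee of [1] can.
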